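\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{que}{Question}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}

\title{On meromorphic functions sharing four values\\ on a compact Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on a very general compact Riemann surface of any genus, and on some curves over $\Q$ of every genus, a non-constant meromorphic function is determined by the preimages of four values, taken without multiplicities. We also bound, in terms of the genus alone, the degrees of two distinct functions that share four values and generate the function field.
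\end{abstract}

\section*{Introduction}

\subsection{Background and motivation}
By a curve we mean a smooth connected complex projective curve, that is, a compact Riemann surface.

Two non-constant meromorphic functions $f,h$ {\bf share} a value $a\in\PP^1$ if the sets $f^{-1}(a)$ and $h^{-1}(a)$ coincide. Nevanlinna \cite{Ne} proved that two meromorphic functions on $\C$ sharing five values are equal. For rational functions four values suffice (Adams and Straus \cite{AS}), while three do not (Pizer \cite{Pi}). Sauer \cite{Sa} and Schweizer \cite{Sch} studied the largest number $S(X)$ of values that two distinct functions can share on a given curve $X$. In genus $g\ge1$ one has $S(X)\le 2+\sqrt{2g+2}$ (see \cite{Sch}). On the other hand, Steinmetz \cite{St} and Reinders \cite{Re} found elliptic functions sharing four values, and their pull-backs give curves with $S(X)\ge4$ in every positive genus.

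These results leave open the value of $S(X)$ for a general curve. As far as we know, it was not even known whether $S(X)=3$ holds for a single curve of positive genus. The difficulty is that four is the borderline case. For five or more shared values, the Hurwitz formula bounds the degrees of the two functions in terms of the genus. For four values the degrees cancel out (see Lemma \ref{count}), and functions of all degrees have to be considered.

We solve this problem below. The main step is a bound for the degrees in the borderline case, obtained by means of hyperbolic geometry.

\subsection{Definitions and main results}

\subsubsection{Pairs and sharing numbers}
A {\bf pair} on a curve $X$ consists of two distinct non-constant functions $f,h\in\C(X)$.

\begin{df}
The {\bf sharing number} $S(X)$ is the largest number of values shared by a pair on $X$.
\end{df}

\subsubsection{Primitive pairs}
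Composing a pair with a covering of curves, one obtains pairs of arbitrarily large degree sharing the same values. The next definition removes this trivial freedom.

\begin{df}
A pair $(f,h)$ on $X$ is {\bf primitive} if $\C(f,h)=\C(X)$. The {\bf carrier} of an arbitrary pair $(f,h)$ is the curve $Y$ with function field $\C(f,h)$.
\end{df}

Every pair is the pull-back of a primitive pair on its carrier. Since $X\to Y$ is surjective, the two pairs share the same values.

\subsubsection{Main results}
The paper contains the following statements.
\begin{itemize}
\item Theorem \ref{sphere} exhibits primitive pairs of arbitrarily large degree sharing three values on $\PP^1$.
\item By Theorem \ref{rigid}, a primitive pair of genus $g$ depends on at most $g$ parameters if it shares three values, and on at most $g-1$ if it shares four. Theorem \ref{covers} draws the consequences for arbitrary pairs.
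\item By Theorem \ref{degree}, a primitive pair of genus $g$ sharing four values has degree at most $Cg\log 2g$, where $C$ is an absolute constant.
\item Theorem \ref{general} determines $S(X)$ outside a proper Zariski closed subset of $\cM_g$. It equals $4$ if $X$ covers one of finitely many fixed elliptic curves, and $3$ otherwise. By Theorem \ref{overQ}, the value $3$ is attained over $\Q$ in every genus.
\end{itemize}

Our proof gives neither the value of $C$ nor the list of these elliptic curves. It also leaves the following open.

\begin{que}
Can the factor $\log 2g$ be removed from Theorem \ref{degree}{\rm ?}
\end{que}

The notation used below is this:
\begin{itemize}
\item $\cM_g$ is the coarse moduli space of curves of genus $g$;
\item $\tau(X)$ is the least transcendence degree over $\Q$ of a subfield of $\C$ over which $X$ can be defined;
\item $\D$ is the unit disc with the Poincar\'e metric of curvature $-1$;
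\item $C$ and $c$ are positive absolute constants, which may change from line to line.
\end{itemize}

\section{Pairs on curves of genus zero and one}
We start with a standard count (cf. \cite{Sa,Sch}).

\begin{lem}\label{count}
Let a pair $(f,h)$ of degrees $d,d'$ on a curve of genus $g$ share $q\ge4$ values. Let $n$ be the number of points over these values, and let $r,r'$ be the total ramification of $f,h$ at all the other points. Then
$$2g-2+n=(q-2)d+r=(q-2)d'+r',$$
$$(q-4)(d+d')+r+r'\le4g-4 .$$
In particular, $g\ge1$, and $g\ge2$ if $q\ge5$.
\end{lem}
{\bf Proof.} The equalities are the Hurwitz formulas for $f$ and $h$. After a M\"obius transformation the shared values are finite. Then the non-zero function $f-h$ vanishes at the $n$ points, so $n\le d+d'$. Adding the two equalities gives the inequality. \proofend

Thus four values cannot be shared on $\PP^1$. For three values there is no bound even on the degree of a primitive pair. We make no claim of novelty for the elementary examples that show this.

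\begin{thm}\label{sphere}
For every even $k\ge2$, the functions
$$h=\frac{(t+1)^k-1}{(t+1)^k-t^k},\qquad f=t^kh$$
form a primitive pair on $\PP^1$ sharing $0,1,\infty$, and $\deg f>k$. In particular, $S(X)\ge3$ for every curve $X$.
\end{thm}
{\bf Proof.} We have $f/h=t^k$ and $(f-1)/(h-1)=(t+1)^k$. Hence the three values are shared away from $t=0,-1,\infty$. At these three points both functions equal $0$, $1$, $\infty$, respectively, and $f$ vanishes at $t=0$ to order $k+1$. No non-trivial automorphism $t\mapsto\zeta t$ of the Galois extension $\C(t)/\C(t^k)$ fixes $(t+1)^k$, so the pair is primitive. It can be pulled back to any curve. \proofend

\begin{rem}
{\rm The plane curve $(t^k:(t+1)^k:1)$ behind these formulas meets each coordinate line at a single point. Its union with the three lines is one of the rigid curves of Kulikov and Shustin \cite[Theorem 3]{KS}.}
\end{rem}

\begin{rem}\label{reinders}
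{\rm We recall the example of Reinders \cite{Re}. On the elliptic curve $v^2=u(u+1)(u+4)$, put
$$f=\frac{uv}{4(u+1)},\qquad h=\frac{(u+4)v}{4(u+1)^2}\ .$$
Both functions have their zeros at $u=0,-4$ and their poles at $u=-1,\infty$. Further,
$$f^2-1=\frac{(u+2)^3(u-2)}{16(u+1)},\qquad h^2-1=\frac{(u+2)(u-2)^3}{16(u+1)^3},$$
and $f/h=u(u+1)/(u+4)$ equals $1$ at $u=\pm2$. So $f$ and $h$ share $0,1,-1,\infty$.}
\end{rem}

\section{Moduli of pairs sharing three or four values}
The next theorem shows that primitive pairs have few parameters. In particular, those sharing three values in genus zero, or four values in genus one, are defined over $\overline\Q$ up to a M\"obius transformation. The proof adapts the familiar argument that bounds families of curves on a K3 surface by contracting deformations with the holomorphic $2$-form (see, for instance, \cite{DS}).

\begin{thm}\label{rigid}
Let $(f,h)$ be a primitive pair sharing $0,1,\infty$ on a curve $X$ of genus $g$. Let $G(f,h)=0$ be the irreducible equation relating $f$ and $h$, scaled so that one coefficient is $1$. Let $m$ be the transcendence degree over $\Q$ of the field $K$ generated by the coefficients of $G$. Then $\tau(X)\le m\le g$. If the pair shares a fourth value, then $m\le g-1$.
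\end{thm}
{\bf Proof.} The curve $X$ is the normalization of the closure of $\{G=0\}$, so $\tau(X)\le m$. Extend to $\C$ the partial derivatives with respect to a transcendence basis of $K$. They span an $m$-dimensional complex space $V$ of derivations of $\C$, and no non-zero element of $V$ vanishes on $K$.

Extend $\partial\in V$ to a derivation of $\C(X)$, and put
$$\omega_\partial=\frac{(f-h)\,(\partial h\cdot df-\partial f\cdot dh)}{f(f-1)\,h(h-1)}\ .$$
Two extensions differ by a rational vector field $\xi$ on $X$, and $\xi h\cdot df=\xi f\cdot dh$. Hence the meromorphic form $\omega_\partial$ does not depend on the extension, and it is linear in $\partial$.

We claim that $\omega_\partial$ is holomorphic. Given $x\in X$, take a local parameter $z\in\C(X)$ at $x$ and the extension with $\partial z=0$. Since $\C(X)$ is finite over $\C(z)$, this extension acts coefficientwise on Laurent expansions in $z$. Therefore $\ord_x\partial\varphi\ge\ord_x\varphi$ for all $\varphi\in\C(X)$. There are three cases.
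\begin{itemize}
\item If $f(x)\notin\{0,1,\infty\}$, then the same is true of $h(x)$, and $\omega_\partial$ is regular at $x$. It vanishes at $x$ if, in addition, $f(x)=h(x)$.
\item If $f(x)=h(x)=a\in\{0,1\}$, then the form
$$\frac{\partial(h-a)}{h-a}\cdot\frac{df}{f-a}-\frac{\partial(f-a)}{f-a}\cdot\frac{dh}{h-a}$$
has at most a simple pole at $x$, and the factor $f-h$ cancels it.
\item If $f(x)=h(x)=\infty$, replace $(f,h)$ by $(1/f,1/h)$. This changes only the sign of $\omega_\partial$, and we are in the preceding case.
\end{itemize}

Suppose that $\omega_\partial=0$. For the extension with $\partial f=0$ we then have $\partial h=0$. Hence $G^\partial(f,h)=0$, where $G^\partial$ is obtained by applying $\partial$ to the coefficients of $G$. So $G^\partial$ is a constant multiple of $G$, and the coefficient equal to $1$ shows that $G^\partial=0$. Thus $\partial$ vanishes on $K$, that is, $\partial=0$.

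We have embedded $V$ in the space of holomorphic forms on $X$, and so $m\le g$. If a fourth value is shared, then $g\ge1$ and all the forms $\omega_\partial$ vanish at the points over that value. The canonical system has no base points, so $m\le g-1$. \proofend

\begin{thm}\label{covers}
Let $X$ be a curve of genus $g\ge2$, and let a pair on $X$ have carrier $Y$ of genus $g'$.
\begin{itemize}
\item[$(i)$] If the pair shares three values and $g'\ge1$, then $\tau(X)\le2g-2$.
\item[$(ii)$] If the pair shares four values and $g'\ge2$, then $\tau(X)\le\max(g-1,\,2g-5)$.
\end{itemize}
\end{thm}
{\bf Proof.} We may assume that three of the shared values are $0,1,\infty$. If $X=Y$, apply Theorem \ref{rigid}. Otherwise $X\to Y$ has degree at least $2$, and hence has $b\le2g-2-4(g'-1)$ branch points. A covering is defined over any algebraically closed field over which its base and its branch points are defined. So $\tau(X)\le\tau(Y)+b$. If $g'=1$, then $b\ge1$ and one branch point can be moved to the origin by a translation, so $\tau(X)\le\tau(Y)+b-1$. It remains to substitute $\tau(Y)\le g'$ in case $(i)$ and $\tau(Y)\le g'-1$ in case $(ii)$. \proofend

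\begin{rem}
{\rm A very general curve of genus $g\ge2$ has $\tau(X)=3g-3$. By Theorem \ref{covers}, every pair sharing three values on it comes from $\PP^1$, and then $S(X)=3$ by Lemma \ref{count}. This argument says nothing about curves over $\overline\Q$, because there could be infinitely many primitive pairs without parameters. The next section excludes that possibility.}
\end{rem}

\section{Degrees of primitive pairs sharing four values}
The following theorem has no analogue for three values, as Theorem \ref{sphere} shows.

\begin{thm}\label{degree}
There is an absolute constant $C$ such that every primitive pair $(f,h)$ sharing four values on a curve of genus $g$ satisfies
$$\deg f,\ \deg h\le C\,g\log 2g .$$
\end{thm}

The idea is as follows. If the degree is much larger than the genus, then $f$ and $h$ are almost unramified over the four-punctured sphere, and so are almost local isometries. The many punctures then force a positive proportion of the pairs of branches of $h\circ f^{-1}$ to be very close to each other (Lemma \ref{close}). This is impossible, since the logarithm of the distance between two close branches is strictly subharmonic (Lemma \ref{apart}). The second step is a holomorphic counterpart of the use of Margulis functions to prevent concentration near a closed orbit (cf. \cite{EM}).

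\subsection{Hyperbolic surfaces}
Let $W$ be a complete hyperbolic surface of finite area, possibly disconnected. Then $\Area W=2\pi|\chi(W)|$. Denote by $\iota_W(w)$ the minimum of $1$ and the injectivity radius at $w$. A holomorphic map $\varphi$ of hyperbolic surfaces satisfies $|d\varphi|\le1$, by the Schwarz--Pick lemma. We use the following standard facts (for the first four, see \cite{Be} and \cite[Chapter 4]{Bu}).
\begin{itemize}
\item[(H1)] If $\dist(w,w')\le10$, then $\iota_W(w)\le C\iota_W(w')$.
\item[(H2)] $\Area\{\iota_W<s\}\le Cs\Area W$ for all $s>0$. Consequently, $\int_W\log^2\iota_W\le C\Area W$.
\item[(H3)] If there are two non-commuting loops of length at most $L$ at $w$, then $\iota_W(w)$ is bounded below by a positive constant depending only on $L$.
\item[(H4)] Two non-commuting parabolic elements $\gamma_1,\gamma_2$ of a Fuchsian group satisfy $\tr[\gamma_1,\gamma_2]\ge3$ (Shimizu's lemma).
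\item[(H5)] Let $\varphi_j:\D\to\D$ be holomorphic, with $\varphi_j(0)$ in a compact set and $|d\varphi_j(0)|\to1$. Then a subsequence converges locally uniformly to an isometry.
\end{itemize}
We need two more local estimates. Here $B(R)\subset\D$ is the ball of hyperbolic radius $R$ about $0$.

\begin{lem}\label{local}
$(i)$ Let $\varphi:W\to W'$ be a holomorphic map whose fibres have at most $D$ points. Then
$$|d\varphi(w)|\le CD\,\iota_{W'}(\varphi(w))/\iota_W(w).$$

$(ii)$ Let $v$ be a Lipschitz function on $B(4)$ with $\Delta v\ge-1$ in the sense of distributions. Then
$$\int_{B(1/4)}|\nabla v|\le C\Big(1+\sup_{B(4)}v-\sup_{B(2)}v\Big).$$
\end{lem}
{\bf Proof.} $(i)$ Restrict $\varphi$ to the embedded ball of radius $\iota_W(w)$ about $w$, and lift it to $\D$. By Bloch's theorem, the image contains a ball of radius $R=c\,\iota_W(w)|d\varphi(w)|\le1$. Its centre lies over a point $y\in W'$ with $\dist(y,\varphi(w))\le1$. If $\iota_{W'}(y)<1$, some deck transformation moves the centre by $2\iota_{W'}(y)$, and its powers give at least $R/(2\iota_{W'}(y))$ preimages of $y$. Thus $R\le2D\iota_{W'}(y)$ in all cases. Now apply (H1).

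$(ii)$ Adding a fixed smooth function and a constant, we may assume that $v$ is subharmonic and $\sup_{B(4)}v=0$. Put $M=-\sup_{B(2)}v$. The sub-mean value property gives $\int_{B(3)}|v|\le CM$. Hence the Riesz measure of $v$ has mass at most $CM$ on $B(2)$. On $B(2)$, write $v$ as the logarithmic potential of this measure plus a harmonic function. The gradient of each summand has integral at most $CM$ over $B(1/4)$. \proofend

\subsection{Proof of Theorem \ref{degree}}
Suppose the theorem is false. Then there is a sequence of primitive pairs $(f,h)$, each sharing four values on a curve $X$ of genus $g\ge1$, such that $d=\deg f$ satisfies $d/(g\log2g)\to\infty$. It follows that
\begin{equation}\label{small}
g\log d=o(d).
\end{equation}
We suppress the index of the sequence. All limits are taken along it, and finitely many terms are discarded whenever necessary. The four values may vary along the sequence.

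Let $\Sigma$ be $\PP^1$ with the four shared values removed, and put $U=f^{-1}(\Sigma)=h^{-1}(\Sigma)$. Then $\Area\Sigma=4\pi$. In the notation of Lemma \ref{count},
$$r,r'=O(g),\qquad d'=d+O(g),\qquad n=2d+O(g),$$
\begin{equation}\label{defU}
\int_U(1-|df|^2)=2\pi r,\qquad\int_U(1-|dh|^2)=2\pi r' .
\end{equation}

Normalize the curve $\{(x,x')\in U\times U:f(x)=f(x')\}$ and remove the diagonal component. Denote the result by $Z$, equip it with its own hyperbolic metric, and put $A=\Area Z$. The projections $p,p':Z\to U$ have degree $d-1$, and each has total ramification at most $dr$. Hence $A=4\pi d^2+O(gd)$. Put
$$\alpha=h\circ p,\qquad\beta=h\circ p' .$$
These are maps $Z\to\Sigma$ of degree $D=d'(d-1)$, so
\begin{equation}\label{defZ}
\int_Z(1-|d\alpha|^2)=\int_Z(1-|d\beta|^2)=A-4\pi D=O(gd).
\end{equation}
Since the pair is primitive, $\alpha\not\equiv\beta$ on every component of $Z$.

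Let $\eps=\sqrt{g/d}$. Define $U'\subset U$ by $|df|,|dh|\ge1-\eps$, and $Z'\subset Z$ by $|d\alpha|,|d\beta|\ge1-\eps$. By \eqref{defU} and \eqref{defZ},
$$\Area(U\setminus U')=o(d),\qquad\Area(Z\setminus Z')=o(A).$$

To measure the distance between $\alpha$ and $\beta$, we introduce the covering $\widehat Z\to Z$ whose points over $z$ are the homotopy classes of paths in $\Sigma$ from $\alpha(z)$ to $\beta(z)$. The metric and the functions on $Z$ are pulled back to $\widehat Z$ without change of notation. For $w\in\widehat Z$, let $\ell(w)$ be the length of the geodesic in the class $w$, and let $m(w)$ be the maximum of $\ell$ on the closed unit ball about $w$. For $z\in Z$, put
$$\rho(z)=\iota_\Sigma(\alpha(z)),\qquad\mu(z)=\min_{w\text{ over }z}\frac{m(w)}{\rho(z)}\ .$$
Passing to a subsequence, we may assume that the distribution of $\mu$, with respect to the normalized area of $Z$, converges weakly to a probability measure $\nu$ on $[0,\infty]$. The following two lemmas contradict each other, and so they prove the theorem.

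\begin{lem}\label{close}
$\nu(\{0\})>0$.
\end{lem}
{\bf Proof.} We construct a set $Z_0\subset Z$ of area at least $cA$ on which $\mu\to0$ uniformly.

\smallskip
{\it Step 1: short loops.} For a puncture of $U$ and $a>0$, let $H(a)$ be the cusp of area $a$ at this puncture, that is, the quotient of the appropriate horoball by its stabilizer. It is immersed in $U$, and the cusps $H(1)$ are embedded and disjoint. Since $\Area U=2\pi(2g-2+n)\le7n$, there are at most $n/2$ punctures whose cusp $H(14)$ is embedded and disjoint from all the other cusps $H(14)$.

Take any of the remaining punctures. Its horoball in $\D$ meets another such horoball with a different centre. The two parabolic generators do not commute, and each moves a common point of the horoballs by at most $14$. By (H3), this point lies over $H(14)\setminus H(c)$, a region of bounded diameter. Hence at every point $x$ of the band $H(1)\setminus H(1/2)$ there are two non-commuting parabolic loops $\gamma_1,\gamma_2$ of length at most $L$, where $L$ is an absolute constant. We choose them measurably in $x$.

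Let $U_0$ be the intersection of $U'$ with the union of these bands. Then $\Area U_0\ge n/4-o(d)\ge d/3$.

\smallskip
{\it Step 2: boundedly many types.} Let $x\in U_0$. Uniformize $U$ at $x$, and $\Sigma$ at $f(x)$ and at $h(x)$. This gives lifts $\tilde f,\tilde h:\D\to\D$ fixing $0$, with
$$\tilde f\gamma_i=a_i\tilde f,\qquad\tilde h\gamma_i=b_i\tilde h,\qquad i=1,2,$$
where $a_i=f_*\gamma_i$ and $b_i=h_*\gamma_i$. The elements $\gamma_i,a_i,b_i$ are parabolic and move $0$ by at most $L$. For any choice of points $x$ along our sequence, we can pass to a subsequence on which these elements converge and, by (H5), $\tilde f$ and $\tilde h$ converge to isometries. The limits of $(a_1,a_2)$ and of $(b_1,b_2)$ are then conjugate to the limit of $(\gamma_1,\gamma_2)$. By (H4), each of the three limits consists of two parabolic elements with distinct fixed points.

It follows that, far enough in the sequence, $[a_1,a_2]\ne1$ and $[b_1,b_2]\ne1$ for all $x\in U_0$. By (H3), the points $f(x)$ and $h(x)$ then lie in the set $\{\iota_\Sigma\ge c\}$.

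Define the {\it type} of $x$ to be the pair $(a_1,a_2)\in\pi_1(\Sigma,f(x))^2$, together with the class of $(b_1,b_2)$ under simultaneous conjugation. At a point of $\{\iota_\Sigma\ge c\}$ there are boundedly many classes of loops of length at most $L+2$. This set is covered by boundedly many unit balls centred in it. Hence the points of $U_0$ in any one fibre of $f$ have at most $N$ types, where $N$ is an absolute constant.

Let $Z_0$ consist of the pairs $(x,x')$ of distinct points of $U_0$ that lie in the same unramified fibre of $f$ and have the same type. Let $s(y)$ be the number of points of $U_0$ in $f^{-1}(y)$. Then $s\le d$ and $\int_\Sigma s=\int_{U_0}|df|^2\ge d/4$. The map $f\circ p$ does not increase area, so
$$\Area Z_0\ge\int_\Sigma\Big(\frac{s^2}{N}-s\Big)\ge\frac{d^2}{64\pi N}-4\pi d\ge cA .$$

\smallskip
{\it Step 3: points of the same type give close branches.} Choose arbitrary points $z=(x,x')\in Z_0$ along the sequence. Keep the notation of Step 2 for $x$, and use primes for $x'$. Since the types agree, we can choose the lifts at $x'$ so that $\tilde f'(0)=0$ and
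$$\tilde f'\gamma'_i=a_i\tilde f',\qquad\tilde h'\gamma'_i=b_i\tilde h',$$
with the same elements $a_i,b_i$. Pass to a subsequence as in Step 2. The point $\tilde h'(0)$ is moved by at most $L$ by both $b_1$ and $b_2$. So it lies in the intersection of two horoballs, which converge to horoballs with distinct centres. Therefore it stays in a compact set.

By (H5), we may assume that $\tilde f,\tilde f',\tilde h,\tilde h'$ converge to isometries $F,F',H,H'$. Both $HF^{-1}$ and $H'F'^{-1}$ conjugate $\lim a_i$ to $\lim b_i$ for $i=1,2$. Two parabolic elements with distinct fixed points have trivial common centralizer, so
$$HF^{-1}=H'F'^{-1}.$$
Uniformize $Z$ at $z$, and let $\tilde p,\tilde p'$ be the lifts of $p,p'$ fixing $0$. They map $B(1)$ into itself, and $\tilde f\tilde p=\tilde f'\tilde p'$. Hence the distance between $\tilde h\tilde p$ and $\tilde h'\tilde p'$ tends to zero uniformly on $B(1)$. These two maps are lifts of $\alpha$ and $\beta$, and $\rho(z)\ge c$. So $\mu(z)\to0$ along the subsequence.

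The argument applies to every subsequence and every choice of $z$. Thus $\mu\to0$ uniformly on $Z_0$, and $\nu([0,\delta])\ge c$ for all $\delta>0$. \proofend

\begin{lem}\label{apart}
$\nu(\{0\})=0$.
\end{lem}
{\bf Proof.} Fix $\delta\le\delta_0$, where $\delta_0$ is a small absolute constant, and put
$$K=\{w\in\widehat Z:m(w)\le\delta\rho(w)\},\qquad\varphi=\max\big(0,\,1-4\dist(\cdot,K)\big),$$
$$T=\big\{w\in\widehat Z:\dist(w,K)<\tfrac12,\ \dist(w,\widehat Z\setminus K)<\tfrac14\big\}.$$
The set $\{\ell<\rho\}$ projects injectively to $Z$, since two distinct geodesics with the same ends form a non-trivial loop. By (H1), it contains the $1$-neighbourhood of $K$. So areas in this neighbourhood can be measured in $Z$. In particular, $\Area K=\Area\{\mu\le\delta\}$.

Let $E=\{|d\alpha|^2<1/2\}\subset Z$. By \eqref{defZ} and \eqref{small},
\begin{equation}\label{bad}
\Area E\cdot\log D=o(A).
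\end{equation}

\smallskip
{\it Step 1: subharmonicity.} Put $u=\log\tanh(\ell/2)\le0$. The zeros of $\ell$ are isolated, because $\alpha\not\equiv\beta$. Uniformize $\widehat Z$ at a point $w$, and let $a,b:\D\to\D$ be lifts of $\alpha,\beta$ corresponding to the class $w$, with $a(0)=0$. Then
$$u=\log|a-b|-\log|1-a\bar b| .$$
If $\ell(w)\ne0$, differentiation gives the following value of the hyperbolic Laplacian:
$$\Delta u(w)=\kappa(w),\qquad\text{where}\quad\kappa(w)=\operatorname{Re}\big(a'(0)\overline{b'(0)}\big).$$
Here $|a'(0)|=|d\alpha(w)|$ and $|b'(0)|\le1$, so $|\kappa|\le1$. If $\varphi(w)>0$, then $\ell\le\delta$ on $B(3/4)$, and Cauchy's estimate gives $|a'(0)-b'(0)|\le C\delta$. Thus $\kappa\ge1/3$ at the points outside $E$ where $\varphi>0$. Therefore
\begin{equation}\label{lower}
\liminf\frac1A\int\varphi\kappa\ \ge\ \frac13\,\nu([0,\delta))\ \ge\ \frac13\,\nu(\{0\}).
\end{equation}

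\smallskip
{\it Step 2: integration by parts.} In the uniformization at $w$, put
$$\osc(w)=\sup_{B(4)}u-\sup_{B(2)}u .$$
We claim that
\begin{equation}\label{parts}
\int\varphi\kappa\le C\int_T(1+\osc).
\end{equation}
For $\sigma>0$, the set $K_\sigma=K\cap\{\iota_Z\ge\sigma\}$ is compact. Define $\varphi_\sigma$ in the same way as $\varphi$, with $K_\sigma$ in place of $K$. For $M>0$, the function $u_M=\max(u,-M)$ is locally Lipschitz. It satisfies $\Delta u_M\ge\kappa\cdot{\bf 1}_{\{u>-M\}}\ge-1$ in the sense of distributions. Hence
$$\int_{\{u>-M\}}\varphi_\sigma\kappa\ \le\ 4\int_{R_\sigma}|\nabla u_M|,\qquad R_\sigma=\big\{0<\dist(\cdot,K_\sigma)<\tfrac14\big\}.$$
Let $I(w)$ be the integral of $|\nabla u_M|$ over $B(1/4)$ in the uniformization at $w$. By Fubini's theorem, the right-hand side is at most $C\int I(w)$, taken over the points $w$ at distance less than $1/4$ from some $w'\in R_\sigma$. By Lemma \ref{local}$(ii)$,
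$$I(w)\le C\big(1+\min(M,\osc(w))\big).$$
If $w'\notin K$, then $w\in T$. If $w'\in K$, then $\iota_Z(w')<\sigma$, and by (H1) and (H2) all such $w$ together contribute at most $C(1+M)\sigma A$. For a fixed term of the sequence, let first $\sigma\to0$ and then $M\to\infty$. This gives \eqref{parts}.

\smallskip
{\it Step 3: the oscillation on $T$.} Let $w\in T$. There is a point $w'\notin K$ within distance $1/4$ of $w$, so
$$\sup_{B(2)}\ell\ge m(w')\ge c\,\delta\rho(w).$$
On the other hand, $\ell(w)<\rho(w)\le1$. By (H1) and Lemma \ref{local}$(i)$, we have $|d\alpha|,|d\beta|\le CD\rho(w)/\iota_Z(w)$ on $B(4)$. Hence $\ell\le CD\rho(w)/\iota_Z(w)$ on $B(4)$. Since $u\le\min(0,\log\ell)$, we get
$$\osc(w)\le C+\log\frac1\delta+\Lambda(w),\qquad\Lambda=\min\Big(\log\frac1\rho,\ \log\frac D{\iota_Z}\Big).$$
By \eqref{bad}, (H2) and the Cauchy--Schwarz inequality,
$$\int_E\Lambda\le\Area E\cdot\log D+C\sqrt{A\cdot\Area E}=o(A).$$
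Outside $E$ we use the other term of the minimum:
\begin{equation}\label{push}
\int_{Z\setminus E}\log^2\rho\le2\int_Z|d\alpha|^2\log^2\rho=2D\int_\Sigma\log^2\iota_\Sigma\le CA .
\end{equation}
Applying the Cauchy--Schwarz inequality once more, we obtain
\begin{equation}\label{upper}
\int_T(1+\osc)\le C\log\frac1\delta\cdot\Area T+C\sqrt{A\cdot\Area T}+o(A).
\end{equation}

\smallskip
{\it Step 4: the area of $T$.} We claim that, for an absolute constant $C_1\ge2$,
\begin{equation}\label{shell}
\limsup\frac{\Area T}{A}\le e(\delta),\qquad\text{where}\quad e(\delta)=\nu\big([\delta/C_1,\,C_1\delta]\big).
\end{equation}
Let $\gamma$ be an orientation-preserving isometry of $\D$. Take two unit balls whose centres are at distance at most $1/2$. The maxima of $\dist(\zeta,\gamma\zeta)$ on these balls differ by at most an absolute factor. Indeed, they differ by at most $1$, which proves this when one of them is not small. If one of them is small, then $\gamma$ is close to the identity (we place one centre at $0$). Both maxima are then comparable to the distance from $\gamma$ to the identity, because a non-zero Killing field does not vanish on a ball.

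Fix $s>0$. Arguing as in \eqref{push}, we see that the points of $Z$ lying outside $Z'$ or having $\rho<s$ form a set of area at most $CsA+o(A)$. Let $w\in T$ lie over its complement. By (H5), the lifts $a,b$ are within $o(1)$ of isometries on $B(2)$, uniformly in $w$. Take points $w_0\in K$ and $w'\notin K$ within distance $1/2$ of $w$. By the preceding paragraph,
$$m(w)\le Cm(w_0)+o(1),\qquad m(w')\le Cm(w)+o(1).$$
Since $\rho(w)\ge s$, and $\delta$ and $s$ are fixed, (H1) gives
$$\delta/C_1\le m(w)/\rho(w)\le C_1\delta$$
far enough in the sequence. We may assume that $C_1\delta_0<1$. Then $w$ is the only point of its fibre with $m<\rho$, so $\mu=m(w)/\rho(w)$ at its image in $Z$. Hence the left-hand side of \eqref{shell} is at most $e(\delta)+Cs$. Letting $s\to0$ proves the claim.

\smallskip
Combining \eqref{lower}, \eqref{parts}, \eqref{upper} and \eqref{shell}, we find that
$$\nu(\{0\})\le C\Big(e(\delta)\log\frac1\delta+\sqrt{e(\delta)}\Big)\qquad\text{for all }\delta\le\delta_0 .$$
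Take $\delta_k=\delta_0C_1^{-3k}$. The intervals $[\delta_k/C_1,\,C_1\delta_k]$ are disjoint, so $\sum_ke(\delta_k)\le1$. Since the harmonic series diverges, $\liminf_k k\,e(\delta_k)=0$. Therefore $\nu(\{0\})=0$. This proves the lemma, and with it Theorem \ref{degree}. \proofend

\section{Sharing numbers of general curves}
We now combine Theorems \ref{rigid}--\ref{degree}.

\begin{thm}\label{general}
There are a finite non-empty set $\cE$ of elliptic curves defined over $\overline\Q$ and Zariski closed subsets $W_g\subset\cM_g$, with
$$W_1=\emptyset,\qquad\dim W_g\le\max(g-1,\,2g-5)\quad\text{for }g\ge2,$$
such that the following holds. If $X$ is a curve of genus $g\ge1$ not belonging to $W_g$, then
$$S(X)=\begin{cases}4&\text{if $X$ has a non-constant map to a curve from $\cE$,}\\ 3&\text{otherwise.}\end{cases}$$
\end{thm}
{\bf Proof.} Consider coverings $X\to Y$ together with a pair on $Y$, where the genera and all the degrees are bounded. Such data are parametrized by a scheme of finite type over $\overline\Q$. The conditions that the pair be primitive and share at least four values are constructible.

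Let $\cE$ be the set of curves of genus one that admit a primitive pair sharing four values. By Theorem \ref{degree} and Chevalley's theorem, their $j$-invariants form a constructible subset of $\C$. By Theorem \ref{rigid}, this subset lies in $\overline\Q$. So it is finite. It is non-empty by Remark \ref{reinders} and Lemma \ref{count}.

For $g\ge2$, let $W'_g\subset\cM_g$ be the set of curves admitting a pair that shares four values and whose carrier has genus at least two. The map to the carrier has degree at most $g-1$. By Theorem \ref{degree}, the primitive pair on the carrier has bounded degree. Hence $W'_g$ is constructible and defined over $\overline\Q$. Let $W_g$ be its closure. A $k$-dimensional component of $W_g$ contains a point of $W'_g$ that is generic over $\overline\Q$, and the corresponding curve has $\tau(X)\ge k$. So Theorem \ref{covers}$(ii)$ gives the bound on $\dim W_g$.

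Let $X\notin W_g$. By Lemma \ref{count}, the carrier of any pair on $X$ sharing at least four values has genus one. So it belongs to $\cE$ and, by the same lemma, exactly four values are shared. Conversely, a pair sharing four values on a curve from $\cE$ can be pulled back to any covering of that curve. Finally, $S(X)\ge3$ by Theorem \ref{sphere}. \proofend

\begin{thm}\label{overQ}
For every $g\ge0$, there is a curve $X$ of genus $g$ defined over $\Q$ with $S(X)=3$.
\end{thm}
{\bf Proof.} The case $g=0$ follows from Lemma \ref{count} and Theorem \ref{sphere}.

For $g=1$, take elliptic curves over $\Q$ with $j=1/p$, where $p$ is prime. Such a curve has potentially multiplicative reduction only at $p$, so these curves are pairwise non-isogenous over $\C$. Hence all but finitely many of them have no non-constant map to a curve from $\cE$.

Let $g\ge2$. By Hilbert's irreducibility theorem, the monic polynomials $P\in\Q[x]$ of degree $2g+2$ with Galois group $S_{2g+2}$ are Zariski dense among all monic polynomials of that degree. The hyperelliptic locus has dimension $2g-1>\dim W_g$. So for one such $P$, the curve $X$ given by $y^2=P(x)$ does not belong to $W_g$. Zarhin \cite{Za} proved that if a polynomial of degree $k\ge5$ over a field of characteristic zero has Galois group $S_k$ or $A_k$, then the Jacobian of the corresponding hyperelliptic curve has geometric endomorphism ring $\mathbb Z$. Thus $X$ has no non-constant map to an elliptic curve, and $S(X)=3$ by Theorem \ref{general}. \proofend

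\end{document}
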